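\documentclass[oneside,english]{amsart}
\title{Finite quotients of orthogonal and unitary forms of Kac-Moody groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\begin{abstract}
The orthogonal and the unitary form of a split Kac-Moody group over a finite field are the fixed-point groups of the Chevalley involution and of its twist by the field involution. Over large fields of odd order both are lattices in the completed group. We study whether they are residually finite. The orthogonal form is residually finite for every symmetrizable type and every finite field. Its finite quotients come from integral versions of the higher spin representations of maximal compact subalgebras. In contrast, an infinite unitary form of simply-laced type in odd characteristic is never residually finite, and in indecomposable indefinite type it has no nontrivial finite quotient.
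\end{abstract}

\maketitle

\section{Introduction}

Let $G_A(F)$ be the minimal split Kac-Moody group of type $A$ over a field $F$. The centralizer $K_A(F)$ of the Chevalley involution is known as its \emph{orthogonal form}, and for $F=\mathbb{R}$ as its maximal compact subgroup. Over $\F_{q^2}$ one can compose the Chevalley involution with the field involution, and the centralizer $K^u_A(q)$ of the result is the \emph{unitary form}. Gramlich and M\"uhlherr \cite{GM} observed that this construction yields lattices acting on a single building. Finitely generated linear groups are residually finite by Mal'cev's theorem. On the other hand, $G_A(\F_q)$ is itself a lattice on a product of two buildings, and for indecomposable indefinite $A$ of rank at least $3$ and large $q$ it is simple modulo its center by the theorem of Caprace and R\'emy \cite{CR}. This article determines on which side the two forms fall. The question also matters for finite groups. Many unitary forms are presented by Phan amalgams (cp.\ \cite{DGM, BH}), and their finite quotients are then the finite groups generated by an image of such an amalgam.

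Several other basic questions about these groups have been answered. The isomorphism problem for unitary forms was solved in \cite{GMars}. Finite generation is treated in \cite{GHM} and finite presentability in \cite{DGM}. Caprace and Hume \cite{CH} showed that orthogonal forms of indefinite type are acylindrically hyperbolic, which provides many infinite quotients but gives no information on finite ones. To our knowledge, residual finiteness had not been decided for either form in any two-spherical indefinite type. For recent examples of non-residually finite lattices on irreducible buildings, which are Euclidean of dimension two, see \cite{LeW}.

Our starting point is the real case. The group $K_A(\mathbb{R})$ has a compact Lie quotient that comes from a generalized spin representation (cp.\ \cite{HKL, GHKW}). Following Kleinschmidt and Nicolai \cite{KN}, Lautenbacher and K\"ohl \cite{LK} obtain three \emph{higher} spin representations in simply-laced type by tensoring generalized $\Gamma$-matrices with a module for the Weyl group: the generator $e_i-f_i$ acts as $\tau(\alpha_i)\otimes\Gamma(\alpha_i)$, where in the simplest cases $\tau(\alpha)=s_\alpha-\frac12$. They integrate these representations to a spin cover by means of an amalgam presentation. Three things prevent a direct transfer to finite fields. One needs infinitely many representations, the formulas have denominators, and no presentation of $K_A(\F_q)$ is available in general.

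We remove these obstacles in section \ref{sec:spin}. Tensoring once more with a dual spinor makes the spin cover unnecessary. The resulting spaces are the first members of an infinite series of finite-dimensional quotients of a lattice vertex algebra (prop.\ \ref{prop:compare}), and this series can be written down over any field. The main step is thm.\ \ref{thm:char}, which describes the kernels without reference to generators. Every automorphism that commutes with the involution therefore acts on the quotients. In section \ref{sec:orth} we conclude that \emph{$K_A(\F_q)$ is residually finite for every symmetrizable $A$ and every prime power $q$} (thm.\ \ref{thm:orth}).

In section \ref{sec:unit} we show that unitary forms behave in the opposite way. Let $q$ be odd and let $A$ be indecomposable and simply-laced. If $A$ is affine, the subgroups of finite index in $K^u_A(q)$ intersect in a central subgroup of order $q+1$ (prop.\ \ref{prop:affine}). \emph{If $A$ is indefinite, then $K^u_A(q)$ has no proper subgroup of finite index} (thm.\ \ref{thm:unit}). This part follows Deligne's idea \cite{Del} that the congruence subgroup property can force a central extension to fail residual finiteness. Together, the two theorems settle the question for both forms in all simply-laced types in odd characteristic. The cases that remain open are listed in remark \ref{rem:open}.

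\section{Preliminaries}

\subsection{Kac-Moody groups and their forms}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix (GCM) with $|I|=n$ and Weyl group $W$. It is \emph{two-spherical} if $a_{ij}a_{ji}\leq3$ for $i\neq j$, and \emph{simply-laced} if $a_{ij}\in\{0,-1\}$ for $i\neq j$. We write $G=G_A(F)$ for the simply connected group given by Tits's presentation (cp.\ \cite{Tits}, \cite[chp.\ 7]{Mar}). It is generated by the images of homomorphisms $\varphi_i:SL_2(F)\to G$, and we set $\tilde s_i=\varphi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its torus is $T=\{\prod_i r_i^{\alpha_i^\vee}\}\cong(F^\times)^I$, and $N=\langle T,\tilde s_i\mid i\in I\rangle$ satisfies $N/T=W$. The positive and negative root groups generate subgroups $U_\pm$ with
\begin{equation}\label{eq:bruhat}
G=U_+NU_+=U_-NU_-,\qquad U_+\cap U_-=1.
\end{equation}
The group $G$ acts on a twin building, and $T$ is the stabilizer of a pair of opposite chambers $c_\pm$.

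\begin{defn}
The \emph{Chevalley involution} $\omega$ of $G$ acts on each $\varphi_i(SL_2(F))$ by the inverse transpose. For $F=\F_{q^2}$ let $\theta$ be its composition with $r\mapsto\bar r=r^q$. The \emph{orthogonal form} and the \emph{unitary form} are
\[
K_A(F)\coloneqq G_A(F)^\omega,\qquad K_A^u(q)\coloneqq G_A(\F_{q^2})^\theta .
\]
\end{defn}

For $J\subset I$ the natural homomorphism $G_{A_J}(F)\to G_A(F)$ commutes with these involutions. The next statement justifies the word lattice and is needed only for cor.\ \ref{cor:lattices}.

\begin{proposition}[Cp.\ \cite{GM, GHM}]\label{prop:lattice}
Let $|F|$ be odd and larger than $(n-1)^2$, and let $K$ be either form of $G_A(F)$. Then $K$ acts on the chambers of the positive building with finite stabilizers $K_c$, and the sum of $|K_c|^{-1}$ over the orbits converges.
\end{proposition}

\begin{proof}
Let $\iota$ be the involution, $c$ a chamber and $w$ the codistance from $c$ to $\iota(c)$. The stabilizer of this pair in $G$ is finite. The pair lies in $|F|^{\ell(w)}$ twin apartments, so $\iota$ fixes one of them. Hence $c=gc_+$ for some $g$ such that $\nu=g^{-1}\iota(g)$ lies in $N$. This $\nu$ maps to $w$, and $\iota(\nu)=\nu^{-1}$ gives $w^2=1$. Since $\nu$ determines $Kg$, at most $|T|$ orbits belong to a given $w$.

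The group $g^{-1}K_cg$ contains the fixed points of the involution $u\mapsto\nu\iota(u)\nu^{-1}$ on $U_+\cap\nu U_-\nu^{-1}$. This group is a product of $\ell(w)$ root groups, permuted according to $\alpha\mapsto-w\alpha$. The height of $\alpha-w\alpha$ defines an invariant central series, and fixed points lift from its factors because the order is odd. Thus $|K_c|\geq|F|^{(\ell(w)-r)/2}$, where $r$ counts the positive real roots negated by $w$. As $w$ is conjugate into a finite standard parabolic subgroup, $r$ is bounded in terms of $A$. Finally, $W$ has at most $n(n-1)^{\ell-1}$ elements of length $\ell\geq1$.
\end{proof}

\subsection{Lattice vertex algebras over $\Z$}
Let $L$ be a free abelian group with finite basis $\mc{B}$. Let $b:L\times L\to\Z$ be a bilinear form such that $(\alpha|\beta)\coloneqq b(\alpha,\beta)+b(\beta,\alpha)$ is non-degenerate, and put $\varepsilon(\alpha,\beta)\coloneqq(-1)^{b(\alpha,\beta)}$.

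\begin{defn}
Let $V_\Z$ be the polynomial ring over the group ring $\Z[L]=\bigoplus_\lambda\Z e^\lambda$ in variables $s_{\mu,k}$, where $\mu\in\mc{B}$ and $k\geq1$. Define units $E_\alpha(z)\in V_\Z[[z]]$ for $\alpha\in L$ by
\[
E_\mu(z)=e^\mu\Big(1+\sum_{k\geq1}s_{\mu,k}z^k\Big)\quad(\mu\in\mc{B}),\qquad E_{\alpha+\beta}(z)=E_\alpha(z)E_\beta(z).
\]
The monomial $e^\lambda s_{\mu_1,k_1}\cdots s_{\mu_r,k_r}$ has \emph{depth} $\sum k_j$ and \emph{weight} $b(\lambda,\lambda)+\sum k_j$. For a finite family $\ba$ of pairs $(\alpha_a,w_a)$, with $\alpha_a\in L$ and indeterminates $w_a$, set
\[
E(\ba)\coloneqq\prod_{a\in\ba}E_{\alpha_a}(w_a),\qquad|\ba|\coloneqq\sum_{a\in\ba}\alpha_a .
\]
\end{defn}

The coefficients of total degree $k$ in the series $E(\ba)$ span the elements of depth $k$. Linear identities can therefore be checked on these series.

\begin{proposition}[Cp.\ \cite{Bor}, {\cite[chp.\ 8]{FLM}}, {\cite[sec.\ 5.4]{Kac98}}]
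Write $E_\alpha(z)=e^\alpha\exp\big(\sum_{k\geq1}\alpha(-k)z^k/k\big)$. This identifies $V_\Z\otimes\mathbb{C}$ with the vertex algebra of the even lattice $L$. The vacuum is $1$, and the vertex operators $Y(u,z)=\sum u_{(k)}z^{-k-1}$ are given by
\begin{equation}\label{eq:Y}
Y(E(\ba),z)E(\ba')=\varepsilon(|\ba|,|\ba'|)\prod_{a\in\ba,\,a'\in\ba'}(z+w_a-w_{a'})^{(\alpha_a|\alpha_{a'})}\cdot\prod_{a\in\ba}E_{\alpha_a}(z+w_a)\cdot E(\ba'),
\end{equation}
expanded in non-negative powers of the $w$'s.
\end{proposition}

By (\ref{eq:Y}) the vertex operators are defined over $\Z$. We fix an arbitrary field $F$ and put $V\coloneqq V_\Z\otimes F$. Let $\mathrm{Aut}(V)$ be the group of linear bijections $g$ that preserve the weight, fix $1$ and satisfy $gY(u,z)v=Y(gu,z)gv$. They need not respect the depth or the commutative product. By (\ref{eq:Y}), the ring automorphism
\[
\hat\omega:\ E_\alpha(z)\mapsto E_{-\alpha}(z)
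\]
is an involution in $\mathrm{Aut}(V)$.

\section{Higher spin modules over an arbitrary field}\label{sec:spin}

In this section we construct subspaces of finite codimension in $V$ that intersect trivially and are stable under the centralizer of $\hat\omega$. The construction is modelled on the twisted vertex operators of \cite{LW, FLM} and on the use of correlation functions in \cite{Zhu, FS}; see also the associative algebras of \cite{DLM}. Those works are set in characteristic zero, and we use none of their results on twisted modules. We replace the customary coordinate involution $x\mapsto-x$ by $z\mapsto-1-z$, which stays nontrivial in characteristic $2$.

\subsection{The spaces $\mc{H}_d$}
The following operator plays the role of $e^{\Delta_z}$ in \cite[chp.\ 9]{FLM}.

\begin{lemma}
There is a linear bijection $\Theta$ of $V$ such that for all $\ba$
\[
\Theta E(\ba)=\kappa(\ba)E(\ba),\qquad\kappa(\ba)\coloneqq\prod_{a,a'\in\ba}(1+w_a+w_{a'})^{-b(\alpha_a,\alpha_{a'})},
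\]
where the product runs over all ordered pairs, including $a=a'$.
\end{lemma}

\begin{proof}
We first work over $\mathbb{Q}$. For $\mu\in\mc{B}$ and $k\geq0$ let $\partial_{\mu,k}$ be the derivation of the commutative product with $\partial_{\mu,k}E_{\mu'}(w)=\delta_{\mu\mu'}w^kE_{\mu'}(w)$ for $\mu'\in\mc{B}$. It lowers the depth by $k$. Expand $-\log(1+w+w')=\sum c_{kl}w^k(w')^l$ and put $\Delta=\sum b(\mu,\mu')c_{kl}\partial_{\mu,k}\partial_{\mu',l}$. Since $c_{00}=0$, this operator strictly lowers the depth. Moreover $\Delta E(\ba)=\log\kappa(\ba)\cdot E(\ba)$, so that $\exp(\pm\Delta)E(\ba)=\kappa(\ba)^{\pm1}E(\ba)$. The series $\kappa(\ba)^{\pm1}$ have integer coefficients. Hence $\exp(\pm\Delta)$ preserve $V_\Z$, and we may extend scalars to $F$.
\end{proof}

\begin{defn}
Let $d\geq0$, and let $V_{>d}$ be the ideal of the commutative ring $V$ spanned by the monomials of depth larger than $d$. Modulo $V_{>d}$ each $E_\alpha(z)$ is a polynomial in $z$. Let $\mc{J}_d\supset V_{>d}$ be the ideal generated, modulo $V_{>d}$, by the coefficients of
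\begin{equation}\label{eq:mirror}
E_\alpha(-1-z)-E_{-\alpha}(z),\qquad\alpha\in L .
\end{equation}
We set $\mc{I}_d\coloneqq\Theta^{-1}(\mc{J}_d)$ and call $\mc{H}_d\coloneqq V/\mc{I}_d$ the $d$-th \emph{higher spin module}.
\end{defn}

\begin{proposition}\label{prop:separate}
Each $\mc{H}_d$ is finite-dimensional, and $\bigcap_d\mc{I}_d=0$.
\end{proposition}

\begin{proof}
It suffices to treat the ideals $\mc{J}_d$. The ring $V/V_{>d}$ is a finitely generated $F[L]$-module in which the $s_{\mu,k}$ are nilpotent. Setting $z=0$ in (\ref{eq:mirror}) shows that $e^{2\alpha}-1$ is nilpotent in $V/\mc{J}_d$. So the image of $F[L]$ in $V/\mc{J}_d$ is finite-dimensional, and the first claim follows.

Let $0\neq v\in V$, and choose $r$ such that $v$ involves no $s_{\mu,k}$ with $k>r$. Take indeterminates $t_{\mu,k}$, put $P_\mu(z)=1+\sum_{k=1}^{2r+1}t_{\mu,k}z^k$, and define a homomorphism of $F$-algebras
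\[
\chi:V\to F[t]\big[P_\mu(-1)^{-1}\mid\mu\in\mc{B}\big]\subset F[[t]],\qquad E_\mu(z)\mapsto\frac{P_\mu(z)}{P_\mu(-1-z)} .
\]
We claim that $\chi(v)\neq0$. There is an $\bar F$-valued point at which $v$ does not vanish, and it sends the $E_\mu(z)$ to units $\gamma_\mu(z)\in\bar F[[z]]$. As $z$ and $1+z$ are coprime, the $t_{\mu,k}$ can be specialized in $\bar F$ so that $P_\mu(z)\equiv1$ and $P_\mu(-1-z)\equiv\gamma_\mu(z)^{-1}$ modulo $z^{r+1}$. This specialization of $\chi(v)$ is nonzero.

Give $t_{\mu,k}$ the degree $k$, and let $\mf{m}_d\subset F[[t]]$ be the ideal of series of order larger than $d$. In $P_\mu(z)^{\pm1}$ and $P_\mu(-1-z)^{\pm1}$ the coefficient of $z^k$ has order at least $k$. Hence $\chi(V_{>d})\subset\mf{m}_d$. Modulo $\mf{m}_d$, both $P_\mu(z)$ and $P_\mu(-1-z)$ are invertible polynomials in $z$, and the substitution $z\mapsto-1-z$ inverts their quotient. Therefore $\chi(\mc{J}_d)\subset\mf{m}_d$, and $v\notin\mc{J}_d$ for large $d$.
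\end{proof}

\subsection{An intrinsic description}
The definition of $\mc{I}_d$ uses the depth and the commutative product. We now give one that uses only structure preserved by the centralizer of $\hat\omega$.

We embed $F(z_1,\dots,z_k)$ and $F[[z_1,\dots,z_k]]$ in the field $F((z_1))\cdots((z_k))$. Let $\mc{R}_k$ be the ring obtained from $F[z_1,\dots,z_k]$ by inverting $z_i-z_j$ and $1+z_i+z_j$ for all $i<j$. The \emph{degree} of a rational function is the total degree of its numerator minus that of its denominator. The substitution $\sigma_i:z_i\mapsto-1-z_i$ is an automorphism of $\mc{R}_k$. The function
\[
\varrho(y,y')\coloneqq\frac{y-y'}{1+y+y'}
\]
satisfies
\begin{equation}\label{eq:rho}
\varrho(-1-y,y')=\varrho(y,-1-y')=\varrho(y,y')^{-1}.
\end{equation}

\begin{defn}
For a linear form $\phi\in V^*$ and vectors $u_1,\dots,u_k$ that are homogeneous for the weight, put
\[
f_\phi(u_1,\dots,u_k)\coloneqq\prod_{i=1}^k(1+2z_i)^{\wt u_i}\cdot\phi\big(Y(u_1,z_1)\cdots Y(u_k,z_k)1\big)\in F((z_1))\cdots((z_k)),
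\]
and extend multilinearly. Let $\mc{C}_d$ be the space of all $\phi$ such that for all $k\geq1$ and all $u_1,\dots,u_k\in V$:
\begin{itemize}
\item[(C1)] $f_\phi(u_1,\dots,u_k)$ lies in $\mc{R}_k$ and has degree at most $d$;
\item[(C2)] $f_\phi(u_1,\dots,\hat\omega u_i,\dots,u_k)=\sigma_if_\phi(u_1,\dots,u_k)$ for each $i$.
\end{itemize}
\end{defn}

\begin{lemma}
Let $\psi\in V^*$ and $\phi=\psi\circ\Theta$. Given families $\ba_1,\dots,\ba_k$ in disjoint variables, put $y_a\coloneqq z_i+(1+2z_i)w_a$ for $a\in\ba_i$. Then, as power series in the $w$'s,
\begin{multline}\label{eq:corr}
f_\phi\big(E(\ba_1),\dots,E(\ba_k)\big)\\
=\prod_i\kappa(\ba_i)\cdot\prod_{i<j}\Big(\varepsilon(|\ba_i|,|\ba_j|)\prod_{a\in\ba_i,\,a'\in\ba_j}\varrho(y_a,y_{a'})^{(\alpha_a|\alpha_{a'})}\Big)\cdot\psi\Big(\prod_aE_{\alpha_a}(y_a)\Big).
\end{multline}
\end{lemma}

\begin{proof}
Multiply each coefficient of $E(\ba_i)$ by the power of $1+2z_i$ given by its weight. This replaces $w_a$ by $(1+2z_i)w_a$ and produces a factor $(1+2z_i)^{b(|\ba_i|,|\ba_i|)}$. Repeated use of (\ref{eq:Y}) then shows that the left side of (\ref{eq:corr}) equals
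\[
\prod_i(1+2z_i)^{b(|\ba_i|,|\ba_i|)}\cdot\prod_{i<j}\Big(\varepsilon(|\ba_i|,|\ba_j|)\prod_{a\in\ba_i,\,a'\in\ba_j}(y_a-y_{a'})^{(\alpha_a|\alpha_{a'})}\Big)\cdot\phi\Big(\prod_aE_{\alpha_a}(y_a)\Big).
\]
Passing from $\phi$ to $\psi$ contributes $(1+y_a+y_{a'})^{-b(\alpha_a,\alpha_{a'})}$ for every ordered pair $(a,a')$. Pairs from different families supply the denominators of the $\varrho(y_a,y_{a'})$. For $a,a'\in\ba_i$ one has
\[
1+y_a+y_{a'}=(1+2z_i)(1+w_a+w_{a'}),
\]
so these pairs contribute $(1+2z_i)^{-b(|\ba_i|,|\ba_i|)}\kappa(\ba_i)$.
\end{proof}

\begin{theorem}\label{thm:char}
The space $\mc{C}_d$ is the annihilator of $\mc{I}_d$ in $V^*$. Consequently, every $g\in\mathrm{Aut}(V)$ that commutes with $\hat\omega$ preserves $\mc{I}_d$ and acts on $\mc{H}_d$.
\end{theorem}

\begin{proof}
Write $\phi=\psi\circ\Theta$. We have to show that $\phi\in\mc{C}_d$ if and only if $\psi(\mc{J}_d)=0$.

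Assume $\psi(\mc{J}_d)=0$. It suffices to check (C1) and (C2) on the coefficients of (\ref{eq:corr}). Let $\mc{R}_k^0\subset\mc{R}_k$ be the subring of elements of degree at most $0$. For $a\in\ba_i$ and $a'\in\ba_j$ with $i<j$, the quotients
\[
\frac{y_a-y_{a'}}{z_i-z_j}\qquad\text{and}\qquad\frac{1+y_a+y_{a'}}{1+z_i+z_j}
\]
lie in $\mc{R}_k^0[[w]]$ and have constant term $1$. Hence $\varrho(y_a,y_{a'})$ is a unit of $\mc{R}^0_k[[w]]$. The last factor of (\ref{eq:corr}) is a polynomial of degree at most $d$ in the $y_a$, because $\psi(V_{>d})=0$. This proves (C1). The map $\sigma_i$ replaces $y_a$ by $-1-y_a$ for all $a\in\ba_i$. By (\ref{eq:rho}) and (\ref{eq:mirror}), this has the same effect on the factors $\varrho$ and on the last factor as replacing $\alpha_a$ by $-\alpha_a$ for all $a\in\ba_i$. Neither operation changes the factors $\kappa$ and $\varepsilon$. This proves (C2).

Conversely, let $\phi\in\mc{C}_d$. For $\alpha_1,\dots,\alpha_k\in L$ consider the power series
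\[
Q_{\alpha_1,\dots,\alpha_k}\coloneqq\psi\big(E_{\alpha_1}(z_1)\cdots E_{\alpha_k}(z_k)\big).
\]
Formula (\ref{eq:corr}), for one-element families and $w=0$, reads
\[
f_\phi(e^{\alpha_1},\dots,e^{\alpha_k})=\prod_{i<j}\varepsilon(\alpha_i,\alpha_j)\varrho(z_i,z_j)^{(\alpha_i|\alpha_j)}\cdot Q_{\alpha_1,\dots,\alpha_k}.
\]
So each $Q$ lies in $\mc{R}_k$ and has degree at most $d$. By (C2) and (\ref{eq:rho}),
\begin{equation}\label{eq:Q}
\sigma_iQ_{\alpha_1,\dots,\alpha_k}=Q_{\alpha_1,\dots,-\alpha_i,\dots,\alpha_k}.
\end{equation}
Write $Q$ as a reduced fraction. If $z_i-z_j$ divided the denominator, it would divide the numerator in $F[[z_1,\dots,z_k]]$, since $Q$ is a power series. The numerator would then vanish for $z_i=z_j$, a contradiction. Thus none of the $Q$ has a pole along $z_i=z_j$. By (\ref{eq:Q}), none has a pole along $1+z_i+z_j=0$ either. Hence every $Q$ is a polynomial of degree at most $d$, which means $\psi(V_{>d})=0$. Now (\ref{eq:Q}) for $i=1$ says that $\psi$ kills all multiples of the coefficients of (\ref{eq:mirror}). So $\psi(\mc{J}_d)=0$.

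For $g\in\mathrm{Aut}(V)$ one has $f_{\phi\circ g}(u_1,\dots,u_k)=f_\phi(gu_1,\dots,gu_k)$. If $g$ commutes with $\hat\omega$, it therefore preserves $\mc{C}_d$, and hence also the common kernel $\mc{I}_d$ of the forms in $\mc{C}_d$.
\end{proof}

\subsection{Comparison with $\mc{S}_{\frac12}$, $\mc{S}_{\frac32}$ and $\mc{S}_{\frac52}$}
We now explain how $\mc{H}_d$ extends the construction of \cite{LK}. Let $F$ have characteristic $0$. Let $\mc{A}$ be the algebra with basis $\Gamma(\lambda)$, $\lambda\in L/2L$, and product $\Gamma(\lambda)\Gamma(\lambda')=\varepsilon(\lambda,\lambda')\Gamma(\lambda+\lambda')$. These are the relations of the generalized $\Gamma$-matrices of \cite{LK}. Let $\mc{P}=\bigoplus_j\mc{P}_j$ be the symmetric algebra on one copy of $L\otimes F$ in each odd degree $k\geq1$, and write $\alpha^{[k]}$ for the copy of $\alpha$ in degree $k$. Then $\mc{P}_j=\mathrm{Sym}^j(L\otimes F)$ for $j\leq2$.

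\begin{proposition}\label{prop:compare}
There is a linear isomorphism $\mc{H}_d\cong\bigoplus_{j\leq d}\mc{P}_j\otimes\mc{A}$ under which, for $(\alpha|\alpha)=2$, the operator $X=e^\alpha_{(0)}+e^{-\alpha}_{(0)}$ induces
\[
X(p\otimes M)=\tau(\alpha)p\otimes\Gamma(\alpha)M-\tfrac12\,p\otimes M\Gamma(\alpha).
\]
Here $\tau(\alpha)$ preserves each $\mc{P}_j$, and $\tau(\alpha)=s_\alpha-\frac12$ on $\mc{P}_0$, $\mc{P}_1$ and $\mc{P}_2$, where $s_\alpha$ is the reflection in $\alpha$.
\end{proposition}

\begin{proof}
Put $x=1+2z$. The ring $V/V_{>d}$ is universal for families of invertible polynomials $E_\alpha$, multiplicative in $\alpha$, all of whose products in separate variables have total degree at most $d$. This condition is the same for $z$ and for $x$. Writing $E_\alpha=\gamma_\alpha\exp(\sum_k\alpha^{[k]}x^k/k)$, the relations (\ref{eq:mirror}) say that $\gamma_\alpha^2=1$ and that only odd $k$ occur. Applying $\Theta$ and identifying $\gamma_\lambda$ with $\Gamma(\lambda)$ gives the isomorphism.

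Let $\lambda=|\ba|$ and $x_a=1+2w_a$. By (\ref{eq:Y}), the image of $\Theta Y(e^\alpha,z)\Theta^{-1}E(\ba)\,dz$ modulo $\mc{J}_d$ is $\Phi(x)\,dx/(2x)$, where
\[
\Phi(x)=\varepsilon(\alpha,\lambda)\prod_{a\in\ba}\Big(\frac{x-x_a}{x+x_a}\Big)^{(\alpha|\alpha_a)}E_\alpha(z)E(\ba).
\]
Each $w$-coefficient of $\Phi$ is rational with poles at most at $\pm1$ and $\infty$. Replacing $\alpha$ by $-\alpha$ replaces $x$ by $-x$. So $X$ is given by the sum of the residues at $x=\pm1$. By the residue theorem this is half the constant term of $\Phi$ at $\infty$ minus $\frac12\Phi(0)$. As $(-1)^{(\alpha|\lambda)}\varepsilon(\alpha,\lambda)=\varepsilon(\lambda,\alpha)$, the value at $0$ is right multiplication by $\Gamma(\alpha)$. The expansion at $\infty$ gives the first term, where $\tau(\alpha)p$ is the coefficient of $x^0$ in
\[
\tfrac12\exp\Big(\sum_{k\text{ odd}}\alpha^{[k]}\frac{x^k}{k}\Big)\cdot p\big|_{\beta^{[k]}\mapsto\beta^{[k]}-2(\alpha|\beta)x^{-k}} .
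\]
With $m=(\alpha|\beta)$ and the superscript $[1]$ omitted, this sends $1$, $\beta$ and $\beta^2$ to $\frac12$, $\frac12\beta-m\alpha$ and $\frac12\beta^2-2m\alpha\beta+m^2\alpha^2$. These are the values of $s_\alpha-\frac12$.
\end{proof}

For $j=0,1,2$ the first term is the formula of \cite{LK} for $\mc{S}_{\frac12}$, $\mc{S}_{\frac32}$ and $\mc{S}_{\frac52}$, with $L\otimes F$ as the reflection representation. The second term is the action on a dual spinor.

\section{Residual finiteness of orthogonal forms}\label{sec:orth}

To apply thm.\ \ref{thm:char} we embed $G_A(F)$ in $\mathrm{Aut}(V)$. The ingredients are known: the vertex representation is due to Frenkel \cite{Fre}, its integrality to Borcherds \cite{Bor}, and the passage to a symmetric matrix is the covering construction of \cite{HKL}.

\begin{lemma}\label{lem:action}
Let $A$ be symmetrizable. There is a pair $(L,b)$ such that, for every field $F$, the group $G_A(F)$ embeds in $\mathrm{Aut}(V)$ with $\omega(g)=\hat\omega g\hat\omega$.
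\end{lemma}

\begin{proof}
Choose positive integers $n_i$ with $n_ja_{ij}=n_ia_{ji}$, and order the set $\tilde I=\{(i,r)\mid i\in I,\ 1\leq r\leq n_i\}$. Choose a symmetric matrix $(\tilde a_{uv})_{u,v\in\tilde I}$ whose diagonal blocks are twice the identity, and whose block $(i,j)$ for $i\neq j$ has non-positive integer entries, column sums $a_{ij}$ and row sums $a_{ji}$. Such a block exists because the two prescribed totals agree. Let $L=\Z^{\tilde I}\oplus\Z^{\tilde I}$ with $b((x,\xi),(x',\xi'))=\xi\cdot x'$. In terms of the standard basis $(\mathbf{e}_u)$ put
\[
\beta_u\coloneqq\Big(\mathbf{e}_u,\ \mathbf{e}_u+\sum_{v>u}\tilde a_{uv}\mathbf{e}_v\Big),\qquad h_i\coloneqq\sum_r\beta_{(i,r)} .
\]
The $\beta_u$ are linearly independent and $(\beta_u|\beta_v)=\tilde a_{uv}$, so that $(h_i|\beta_{(j,s)})=a_{ij}$. The map $L\to\Z^I$, $\lambda\mapsto((\lambda|h_i))_i$, is surjective.

Let $(\beta|\beta)=2$. The zero mode $e^\beta_{(0)}$ is a derivation of the vertex operators and preserves the weight. It is locally nilpotent, since $b(\lambda+k\beta,\lambda+k\beta)\to\infty$ for $k\to\infty$. For $v\in V_\Z$, formula (\ref{eq:Y}) gives
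\[
Y(e^\beta,z_1)\cdots Y(e^\beta,z_k)v=\prod_{i<j}(z_i-z_j)^2\cdot\Sigma(z_1,\dots,z_k),
\]
where $\Sigma$ is symmetric with coefficients in $V_\Z$. The first factor is the sum of the $k!$ permutations of $z_1^{k-1}z_2^{k-2}\cdots z_{k-1}\prod_{i<j}(z_i-z_j)$. So the coefficient of $(z_1\cdots z_k)^{-1}$ is divisible by $k!$, and the divided powers of $e^\beta_{(0)}$ preserve $V_\Z$.

Now put
\[
e_i\coloneqq\sum_re^{\beta_{(i,r)}}_{(0)},\qquad f_i\coloneqq-\sum_re^{-\beta_{(i,r)}}_{(0)} .
\]
By (\ref{eq:Y}) one has $e^\beta_{(0)}e^{\beta'}=0$ for $(\beta|\beta')\geq0$, and $e^\beta_{(0)}e^{-\beta}=-\beta(-1)$. Recall that $[u_{(0)},v_{(0)}]=(u_{(0)}v)_{(0)}$. Hence the summands of $e_i$ commute, as do those of $f_i$, and the Chevalley relations hold with $\alpha_i^\vee$ acting by $(\lambda|h_i)$ on monomials containing $e^\lambda$. The Serre relations follow from $\mf{sl}_2$-theory, because $\mathrm{ad}\,e_i$ and $\mathrm{ad}\,f_i$ are locally nilpotent on zero modes.

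Thus $V_\Z\otimes\mathbb{C}$ is an integrable module for the derived Kac-Moody algebra, and Tits's relations for $G_A(\mathbb{C})$ hold on it (cp.\ \cite[sec.\ 7.4]{Mar}). The $\tilde s_i$ preserve $V_\Z$, and so do the divided powers of all real root vectors. Applied to a vector of $V_\Z$, each relation is therefore an identity of Laurent polynomials over $\Z$ in its parameters, and it persists over $F$. We obtain a homomorphism $G_A(F)\to\mathrm{Aut}(V)$. From $\hat\omega e_i\hat\omega=-f_i$ it follows that $\omega(g)$ acts as $\hat\omega g\hat\omega$.

It remains to prove injectivity. Grade $V$ by the quotient $\bar L$ of $L$ modulo all differences $\beta_{(i,r)}-\beta_{(i,s)}$. The classes $\alpha_i$ of the $\beta_{(i,r)}$ are linearly independent, so $W$ acts faithfully on $\bar L$ by $s_i\lambda=\lambda-(\lambda|h_i)\alpha_i$. An element $\nu\in N$ over $w\in W$ maps $V_\lambda$ to $V_{w\lambda}$. An element of $U_+$ maps $v\in V_\lambda$ to $v$ plus terms of other degrees. Suppose that $g=u\nu u'$ acts trivially, where $u,u'\in U_+$. Then $\nu$ acts like an element of $U_+$, so $w=1$ and $\nu$ acts trivially. But $\nu=\prod r_i^{\alpha_i^\vee}$ multiplies $e^\lambda$ by $\prod r_i^{(\lambda|h_i)}$, so $\nu=1$ and $g\in U_+$. In the same way $g\in U_-$, and (\ref{eq:bruhat}) gives $g=1$.
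\end{proof}

\begin{theorem}\label{thm:orth}
Let $A$ be a symmetrizable GCM and $q$ a prime power. Then the orthogonal form $K_A(\F_q)$ is residually finite. More precisely, it embeds in the product of the finite groups $GL(\mc{H}_d)$, $d\geq0$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:action}, $K_A(\F_q)$ is a subgroup of the centralizer of $\hat\omega$ in $\mathrm{Aut}(V)$. By thm.\ \ref{thm:char} it acts on each $\mc{H}_d$, and these spaces are finite by prop.\ \ref{prop:separate}. If $g$ acts trivially on all of them, then $gv-v\in\bigcap_d\mc{I}_d=0$ for every $v\in V$. Hence $g=1$.
\end{proof}

\section{Finite quotients of unitary forms}\label{sec:unit}

Throughout this section $q$ is a power of an odd prime $p$. We first treat affine diagrams, where the unitary form is a central extension of an arithmetic group. In an indefinite diagram the central elements found in this way are no longer central, and they normally generate the whole group.

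\subsection{Generation and the congruence subgroup property}
We need two results from the literature.

\begin{theorem}[{Special case of \cite[thm.\ 7.8]{GHM}}]\label{thm:connected}
Let $A$ be two-spherical. The chambers $c$ of the positive building of $G_A(\F_{q^2})$ that are opposite to $\theta(c)$ form a gallery-connected set.
\end{theorem}

\begin{theorem}[Cp.\ \cite{Rag76, Rag86, PR, Pra}]\label{thm:csp}
Let $E$ be a global function field with constant field $\F_q$, let $v_0$ be a place of $E$, and let $\mc{O}$ be the ring of functions regular outside $v_0$. Let $\mathbf{H}$ be an absolutely almost simple, simply connected group over $\F_q$ that has rank at least $2$ over $E_{v_0}$. Then every subgroup of finite index in $\mathbf{H}(\mc{O})$ contains the kernel of $\mathbf{H}(\mc{O})\to\mathbf{H}(\mc{O}/\mf{a})$ for some ideal $\mf{a}\neq0$, and these maps are surjective.
\end{theorem}

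Indeed, $\mathbf{H}$ is quasi-split by Lang's theorem and hence isotropic over $E$. Its congruence kernel is central by \cite{Rag76, Rag86}. It is then trivial by the computation of the metaplectic kernel in \cite{PR}, since $v_0$ is non-archimedean. Surjectivity is strong approximation \cite{Pra}.

\begin{lemma}\label{lem:generation}
Let $A$ be two-spherical and indecomposable with $n\geq2$. Then $K^u_A(q)$ is generated by the finite groups $K_i\coloneqq\varphi_i(SU_2(q))$, and it is perfect.
\end{lemma}

\begin{proof}
In the $i$-panel of $c_+$, the chambers opposite to their $\theta$-image correspond to the non-isotropic lines of a hermitian plane. The group $K_i$ is transitive on these. By thm.\ \ref{thm:connected} and induction along galleries, $\langle K_i\mid i\in I\rangle$ is transitive on all chambers opposite to their image. The stabilizer of $c_+$ in $K^u_A(q)$ also fixes $c_-$. It is therefore $T^\theta=\{\prod r_i^{\alpha_i^\vee}\mid r_i\bar r_i=1\}$, which lies in $\langle K_i\mid i\in I\rangle$. This proves generation. Each $K_i$ lies in the image of the unitary form of a connected rank $2$ subdiagram. That form is $SU_3(q)$, $Sp_4(q)$ or $G_2(q)$, and these groups are perfect for odd $q$.
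\end{proof}

\subsection{Affine and indefinite diagrams}
For an affine GCM let $c=\sum_jc_j\alpha_j^\vee$ be the canonical central element, and set
\[
Z\coloneqq\{\zeta^c\mid\zeta\in\F_{q^2},\ \zeta^{q+1}=1\}.
\]
This is a central subgroup of order $q+1$ of the unitary form.

\begin{proposition}\label{prop:affine}
Let $A$ be of untwisted affine type with $n\geq3$. Then $Z$ is the intersection of all subgroups of finite index in $K^u_A(q)$.
\end{proposition}

\begin{proof}
Put $k=\F_{q^2}$ and $K=K^u_A(q)$. Let $\mathbf{G}$ be the simply connected Chevalley group of the underlying finite type, which has rank $n-1$, and let $\gamma$ be its highest root. Parametrize its root groups so that its Chevalley involution is $\mathring\omega(x_\alpha(r))=x_{-\alpha}(-r)$. There is a central extension
\[
1\to\{r^c\mid r\in k^\times\}\to G_A(k)\to\mathbf{G}(k[t,t^{-1}])\to1
\]
in which the two root groups of the affine node map to $x_{-\gamma}(kt)$ and $x_\gamma(kt^{-1})$ (cp.\ \cite[sec.\ 7.6]{Mar}). Let $\sigma$ be the ring involution $rt^j\mapsto\bar rt^{-j}$. On generators one sees that $\theta$ induces $\mathring\omega\sigma$ on the quotient and $r\mapsto\bar r^{-1}$ on the kernel.

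Let $\Lambda$ be the fixed-point group of $\mathring\omega\sigma$. If $g$ lifts an element of $\Lambda$, then $\theta(g)=gr^c$, and $\theta^2=1$ forces $r\in\F_q^\times$. Writing $r=s\bar s$, we find that $gs^c$ is fixed by $\theta$. So there is a central extension
\[
1\to Z\to K\to\Lambda\to1 .
\]
Put $\mc{O}=k[t,t^{-1}]^\sigma$. By Galois descent $\mc{O}\otimes_{\F_q}k=k[t,t^{-1}]$. Hence $\mc{O}$ is the coordinate ring of a smooth, geometrically connected affine curve over $\F_q$. As $\sigma$ exchanges $t=0$ and $t=\infty$, this curve has a single place $v_0$ at infinity, with residue field $k$. The involution $\mathring\omega$ defines an $\F_q$-form $\mathbf{H}$ of $\mathbf{G}$ that splits over $k$, and $\Lambda=\mathbf{H}(\mc{O})$. The rank of $\mathbf{H}$ at $v_0$ is $n-1\geq2$, so thm.\ \ref{thm:csp} applies. The congruence quotients separate the elements of $\Lambda$. It remains to show that $\pi(Z)=1$ for every epimorphism $\pi$ from $K$ onto a finite group $P$.

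By thm.\ \ref{thm:csp} the map $\Lambda\to P/\pi(Z)$ factors through a quotient $H=\mathbf{H}(\mc{O}/\mf{a})$. Let $P'$ be the image of $K$ in $P\times H$. It is perfect by lemma \ref{lem:generation}, and it is a central extension of $H$ with kernel $\pi(Z)\times1$. Thus $\pi(Z)$ is a quotient of the Schur multiplier $H_2(H,\Z)$. Now $H$ has a normal $p$-subgroup whose quotient is a direct product of groups $\mathbf{H}(\F_{q^e})$. Since $\mathbf{H}$ is simply connected of absolute rank at least $2$ and $q$ is odd, these factors are perfect and their Schur multipliers are $p$-groups (cp.\ \cite[thms.\ 2.2.7 and 6.1.4]{GLS}). By the K\"unneth formula and the Hochschild-Serre spectral sequence, $H_2(H,\Z)$ is a $p$-group. As $|Z|=q+1$ is prime to $p$, we conclude that $\pi(Z)=1$.
\end{proof}

A simple root outside an affine subdiagram may happen to be trivial on $Z$. The next lemma avoids this.

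\begin{lemma}\label{lem:diagram}
Let $A$ be indecomposable, simply-laced and indefinite. Then there are $J\subset I$ of affine type and $i\notin J$ such that the canonical central element $c$ of $A_J$ satisfies $-\alpha_i(c)\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
Any affine $J$ is a proper subset of $I$, so some $i\notin J$ is adjacent to it. Then $m=-\alpha_i(c)\geq1$ is the sum of the $c_j$ over the neighbors $j\in J$ of $i$.

If the diagram has a cycle, let $J$ be a shortest one and $\ell$ its length. It has no chords, and all $c_j$ equal $1$. If $i$ had four neighbors in $J$, then $\ell\geq4$ and there would be a cycle of length at most $\ell/4+2<\ell$. So $m\leq3$.

If the diagram is a tree, then $i$ has exactly one neighbor in $J$. If there is a subdiagram of type $\tilde D_\ell$, we take it, and $m\leq2$. Otherwise the tree has a single branch node, which has valency $3$. It then contains $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and $i$ is attached to the end of an arm. At the end nodes of these three diagrams one has $c_j\leq3$.
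\end{proof}

\begin{theorem}\label{thm:unit}
Let $A$ be an indecomposable, simply-laced GCM of indefinite type and let $q$ be odd. Then every homomorphism from $K^u_A(q)$ to a finite group is trivial.
\end{theorem}

\begin{proof}
Let $M$ be the kernel of such a homomorphism. Choose $J$, $i$ and $m=-\alpha_i(c)$ as in lemma \ref{lem:diagram}, and let $\zeta\in\F_{q^2}^\times$ have order $q+1$. A simply-laced affine diagram is untwisted and has at least three nodes. So prop.\ \ref{prop:affine}, applied to $K^u_{A_J}(q)\to K^u_A(q)/M$, gives $\zeta^c\in M$. Since $\tilde s_i\in K_i$, the group $M$ also contains
\[
\tilde s_i\zeta^c\tilde s_i^{-1}\zeta^{-c}=(\zeta^m)^{\alpha_i^\vee}.
\]
Here $\zeta^m\neq1$, because $1\leq m\leq3<q+1$.

Every edge $\{j,l\}$ of the diagram gives a homomorphism $SU_3(q)\to K^u_A(q)$ whose image contains $K_j$ and $K_l$. For an edge at $i$, the element above is the image of the non-central matrix $\mathrm{diag}(\zeta^m,\zeta^{-m},1)$. As $SU_3(q)$ is quasisimple, its whole image lies in $M$. In the same way $K_j\subset M$ implies $K_l\subset M$ for every edge $\{j,l\}$. The diagram is connected, so $M=K_A^u(q)$ by lemma \ref{lem:generation}.
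\end{proof}

\begin{corollary}\label{cor:lattices}
Let $A$ and $q$ be as in thm.\ \ref{thm:unit}. Then every finite-dimensional representation of $K^u_A(q)$ over any field is trivial. If moreover $q\geq n$, then $K_A(\F_{q^2})$ and $K^u_A(q)$ act properly and with finite covolume on the same building. The first group is residually finite, and the second has no proper subgroup of finite index.
\end{corollary}

\begin{proof}
A linear image of $K^u_A(q)$ is finitely generated by lemma \ref{lem:generation}. It is therefore residually finite by Mal'cev's theorem, and trivial by thm.\ \ref{thm:unit}. The rest combines prop.\ \ref{prop:lattice} with thms.\ \ref{thm:orth} and \ref{thm:unit}.
\end{proof}

\begin{remark}
For $q\geq5$ and simply-laced diagrams without triangles, the unitary form is the universal enveloping group of its Phan amalgam (cp.\ the proof of \cite[cor.\ 5.4]{DGM}). In that situation thm.\ \ref{thm:unit} says that the Phan amalgam of an indefinite diagram, such as $E_{10}$, has only trivial images in finite groups.
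\end{remark}

\begin{remark}\label{rem:open}
Prop.\ \ref{prop:affine} shows more generally that for odd $q$ the group $K^u_A(q)$ is not residually finite whenever $A$ has an untwisted affine subdiagram with at least three nodes. We do not treat unitary forms of the remaining types, which include those with a word-hyperbolic Weyl group, nor unitary forms in characteristic $2$. For orthogonal forms only the non-symmetrizable types are left open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} R.~J. Blok, C.~G. Hoffman, \emph{Realizations and properties of $3$-spherical Curtis-Tits groups and Phan groups}, arXiv:1611.00982.

\bibitem{Bor} R.~E. Borcherds, \emph{Vertex algebras, Kac-Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem{CH} P.-E. Caprace, D. Hume, \emph{Orthogonal forms of Kac-Moody groups are acylindrically hyperbolic}, Ann. Inst. Fourier 65 (2015), 2613--2640.

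\bibitem{CR} P.-E. Caprace, B. R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. 176 (2009), 169--221.

\bibitem{Del} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris 287 (1978), A203--A208.

\bibitem{DGM} A. Devillers, R. Gramlich, B. M\"uhlherr, \emph{The sphericity of the complex of non-degenerate subspaces}, J. London Math. Soc. 79 (2009), 684--700. Numbering as in arXiv:0711.3468.

\bibitem{DLM} C. Dong, H. Li, G. Mason, \emph{Twisted representations of vertex operator algebras and associative algebras}, Int. Math. Res. Not. 1998, 389--397.

\bibitem{FS} E. Frenkel, M. Szczesny, \emph{Twisted modules over vertex algebras on algebraic curves}, Adv. Math. 187 (2004), 195--227.

\bibitem{Fre} I.~B. Frenkel, \emph{Representations of Kac-Moody algebras and dual resonance models}, Lectures in Appl. Math. 21, Amer. Math. Soc., 1985, 325--353.

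\bibitem{FLM} I.~B. Frenkel, J. Lepowsky, A. Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem{GHKW} D. Ghatei, M. Horn, R. K\"ohl, S. Wei\ss, \emph{Spin covers of maximal compact subgroups of Kac-Moody groups and spin-extended Weyl groups}, J. Group Theory 20 (2017), 401--504.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GHM} R. Gramlich, M. Horn, B. M\"uhlherr, \emph{Abstract involutions of algebraic groups and of Kac-Moody groups}, J. Group Theory 14 (2011), 213--249. Numbering as in arXiv:0905.1280.

\bibitem{GMars} R. Gramlich, A. Mars, \emph{Isomorphisms of unitary forms of Kac-Moody groups over finite fields}, J. Algebra 322 (2009), 554--561.

\bibitem{GM} R. Gramlich, B. M\"uhlherr, \emph{Lattices from involutions of Kac-Moody groups}, Oberwolfach Rep. 5 (2008), 139--140.

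\bibitem{HKL} G. Hainke, R. K\"ohl, P. Levy, \emph{Generalized spin representations}, M\"unster J. Math. 8 (2015), 181--210.

\bibitem{Kac98} V.~G. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{KN} A. Kleinschmidt, H. Nicolai, \emph{On higher spin realizations of $K(E_{10})$}, J. High Energy Phys. 08 (2013), 041.

\bibitem{LK} R. Lautenbacher, R. K\"ohl, \emph{Higher spin representations of maximal compact subalgebras of simply-laced Kac-Moody-algebras}, arXiv:2409.07247.

\bibitem{LeW} J. L\'ecureux, S. Witzel, \emph{The normal subgroup theorem for lattices on two-dimensional Euclidean buildings}, arXiv:2605.06163.

\bibitem{LW} J. Lepowsky, R.~L. Wilson, \emph{Construction of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. 62 (1978), 43--53.

\bibitem{Mar} T. Marquis, \emph{An introduction to Kac-Moody groups over fields}, European Mathematical Society, 2018.

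\bibitem{Pra} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977), 553--572.

\bibitem{PR} G. Prasad, M.~S. Raghunathan, \emph{On the congruence subgroup problem: determination of the ``metaplectic kernel''}, Invent. Math. 71 (1983), 21--42.

\bibitem{Rag76} M.~S. Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES 46 (1976), 107--161.

\bibitem{Rag86} M.~S. Raghunathan, \emph{On the congruence subgroup problem, II}, Invent. Math. 85 (1986), 73--117.

\bibitem{Tits} J. Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra 105 (1987), 542--573.

\bibitem{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
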